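\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Optimality of unbiased shifts]{A short proof of optimality for unbiased shifts of Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu,\nu$ be orthogonal probability measures, and start a two-sided Brownian motion
in~$\mu$. M\"orters and Redl (2016) proved that, among the nonnegative unbiased shifts $T$
embedding~$\nu$, the first time at which the $\mu$- and $\nu$-mixtures of local time agree
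minimises $\E\psi(T)$ for every nonnegative concave~$\psi$. We give a short proof of this
theorem. For each $r>0$ we write down a bounded functional of the path which drops by at
most $t\wedge r$ when the path is shifted by $t\geq0$, and by exactly this amount at the
optimal time. It then suffices to take expectations. The argument also shows that the
minimiser is unique when $\psi$ is strictly concave and the minimum is finite.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $B=(B_t\colon t\in\R)$ be a two-sided Brownian motion, meaning that $B_0$,
$(B_t-B_0\colon t\geq0)$ and $(B_{-t}-B_0\colon t\geq 0)$ are independent and the last two
are standard Brownian motions. An \emph{unbiased shift} is a finite random time $T$ for
which $(B_{T+t}\colon t\in\R)$ has these properties as well. It \emph{embeds} the
probability measure $\nu$ if $B_T\sim\nu$. We write $\p_\mu$ and $\E_\mu$ when
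$B_0\sim\mu$. The underlying probability space is arbitrary, so $T$ need not be a function
of~$B$.
\medskip

Unbiased shifts were introduced by Last, M\"orters and Thorisson~\cite{LMT14} as a
continuous counterpart of the extra head schemes of~\cite{HL01,L02}. Let $L^x_t$ be the
local time of $B$ at level~$x$, and put $L^\mu_t:=\int L^x_t\,\mu(dx)$. The existence
theorem of~\cite[Section~5]{LMT14} states that, for orthogonal probability measures $\mu$
and~$\nu$, the time
\begin{equation}\label{tstar}
T_*:=\inf\{t>0\colon L^\mu_t=L^\nu_t\},
\end{equation}
which goes back to Bertoin and Le Jan~\cite{BL92}, is under $\p_\mu$ an almost surely
finite unbiased shift embedding~$\nu$. M\"orters and Redl~\cite{MR16} then established the
following optimality property.

\begin{thm}[M\"orters and Redl]\label{T:main}
Let $\mu,\nu$ be orthogonal probability measures on $\R$, let $T_*$ be the unbiased
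shift~\eqref{tstar}, and let $T\geq0$ be any unbiased shift embedding $\nu$ under~$\p_\mu$.
Then
\[
\E_\mu\psi(T_*)\leq\E_\mu\psi(T)
\qquad\text{for every concave }\psi\colon[0,\infty)\to[0,\infty).
\]
\end{thm}

The proof in~\cite{MR16}, which is the only earlier one known to us, first uses Palm theory
to convert $T$ into an invariant transport between local time measures. It then proves a
discrete inequality by repairing infinitely many crossings, as in the Markov chain
case~\cite{MR15}, passes to a continuum limit, and returns to expectations by means of the
ergodic theorem.
\medskip

The purpose of this note is to give a proof that needs none of these four steps. For each
$r>0$ we construct a bounded functional $F$ of the path such that, with
$\theta_tB:=(B_{t+s}\colon s\in\R)$,
\begin{equation}\label{key}
F(B)-F(\theta_tB)\leq t\wedge r\quad\text{for all }t\geq0,
\qquad\text{with equality at }t=T_*,
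\end{equation}
$\p_\mu$-almost surely. Since $\theta_TB$ and $\theta_{T_*}B$ have the same law, this gives
the theorem for $\psi(t)=t\wedge r$, and the general case follows by mixing over~$r$.

\begin{remark}\leavevmode
\begin{itemize}
\item[(a)] The proof uses the fact, presupposed in the statement of Theorem~\ref{T:main},
that $T_*$ is an unbiased shift embedding~$\nu$. Apart from this it relies only on basic
properties of local time, the strong Markov property and Lebesgue's differentiation
theorem. No result of~\cite{MR15,MR16} is used.

\item[(b)] The case of equality in~\eqref{key} identifies $T_*$ as the only minimiser when
$\psi$ is strictly concave and $\E_\mu\psi(T_*)<\infty$, see Corollary~\ref{C:unique}.

\item[(c)] In the language of optimal transport, $F$ is a Kantorovich potential. Certifying
optimality by a pathwise inequality is a classical method, see~\cite{BCH17} for its role in
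Skorokhod embedding. Truncated means are a familiar optimality criterion there too, see for
example~\cite{CP15}. What we contribute is the explicit potential, which we have not seen
elsewhere.

\item[(d)] Our choice of $F$ is guided by the known principle that a transport cost can be
bounded below through the surplus mass which has to leave an interval,
see~\cite{HL01,L02,H15}. The functional is built from the leftmost extremum in a sliding
window, an object studied for other purposes by Samorodnitsky and Shen~\cite{SS11}.

\item[(e)] The rule behind $T_*$ is `last come, first served', whose extremal properties
are well known in queueing theory~\cite{V77}. Its relatives for finite measures on the line
are the excursion coupling of Juillet~\cite{J19}, see also Kanoria~\cite{K26}, and the
directional coupling of Nutz and Wang~\cite{NW20}.
\end{itemize}
\end{remark}

\section{Preliminaries and plan of the proof}\label{S:prelim}

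We take the standard facts about local time from~\cite[Chapter~6]{MP10}. Let $\Omega$ be
the set of continuous paths $\omega\colon\R\to\R$ which admit a continuous function
$(x,t)\mapsto L^x_t$ on $\R^2$ with
\[
\int_0^t g(\omega_s)\,ds=\int g(x)L^x_t\,dx
\qquad\text{for all $t\in\R$ and all bounded Borel functions $g$,}
\]
equipped with the $\sigma$-algebra generated by the coordinates. By Trotter's theorem we
may assume that $B$ takes its values in~$\Omega$. We write $\p_x$ for the law on $\Omega$
of two-sided Brownian motion started at~$x$, and $\p^{(\mu)}:=\int\p_x\,\mu(dx)$. Thus $T$
is an unbiased shift embedding $\nu$ precisely when $\theta_TB$ has law~$\p^{(\nu)}$.
\medskip

The functions $t\mapsto L^x_t$ and $t\mapsto L^\mu_t$ are continuous and nondecreasing. We
denote their Stieltjes measures by $\ell^x$ and $\ell^\mu=\int\ell^x\,\mu(dx)$, and recall
that $\ell^x$ is carried by $\{s\colon\omega_s=x\}$. Put
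\[
X_t:=L^\mu_t-L^\nu_t,\qquad t\in\R,
\]
so that $X$ is continuous, $X_0=0$ and $T_*=\inf\{t>0\colon X_t=0\}$. The shifts
$\theta_t$ map $\Omega$ to itself, and uniqueness of continuous densities gives
\begin{equation}\label{additive}
X_s(\theta_t\omega)=X_{t+s}(\omega)-X_t(\omega)
\qquad\text{for all }s,t\in\R,\ \omega\in\Omega.
\end{equation}

The proof has two parts. In Section~\ref{S:pathwise} we prove a deterministic form
of~\eqref{key}, with equality at the first passage time of $X$ below zero. In
Section~\ref{S:averaging} we check that this time is almost surely~$T_*$, and take
expectations.

\section{Pathwise inequality}\label{S:pathwise}

Fix $r\in(0,\infty)$ and $\omega\in\Omega$. For $u\in\R$ let $m(u)$ be the \emph{leftmost}
point of the window $[u-r,u]$ at which $X$ attains its minimum over that window. With
$|\cdot|$ denoting Lebesgue measure, define
\[
F(\omega):=\big|\{u\geq0\colon m(u)\leq0\}\big|.
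\]
The set appearing here can be written as
\begin{equation}\label{set}
\Big\{u\in[0,r]\colon\min_{[u-r,0]}X\leq\min_{[0,u]}X\Big\}.
\end{equation}
Hence it is closed, $0\leq F\leq r$, and $F$ is measurable by Fubini's theorem.

\begin{prop}\label{P:pathwise}
For every $\omega\in\Omega$ and $t\in[0,\infty)$,
\[
F(\omega)-F(\theta_t\omega)\leq t\wedge r,
\]
and equality holds if $t=\inf\{s>0\colon X_s<0\}$.
\end{prop}

\begin{proof}
By~\eqref{additive} we have $F(\theta_t\omega)=|\{u\geq t\colon m(u)\leq t\}|$. The points
$u\geq t$ with $m(u)\leq0$ contribute to both $F(\omega)$ and $F(\theta_t\omega)$.
Cancelling them leaves
\[
F(\omega)-F(\theta_t\omega)
=\big|\{u\in[0,t)\colon m(u)\leq0\}\big|-\big|\{u\geq t\colon 0<m(u)\leq t\}\big|.
\]
Since $m(u)\geq u-r$, the first set lies in $[0,t\wedge r]$. This proves the inequality.

Now let $t=\inf\{s>0\colon X_s<0\}$, so that $X\geq0$ on $[0,t]$. If $0\leq u<t\wedge r$,
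then the window $[u-r,u]$ contains $0$, and $X\geq X_0$ on $[0,u]$. Hence $m(u)\leq0$, and
the first set has measure $t\wedge r$. If some $u>t$ belonged to the second set, its window
would contain $[t,u]$, on which $X$ takes a negative value. But the minimum over this
window is $X_{m(u)}\geq0$. Hence the second set is contained in~$\{t\}$, and equality
follows.
\end{proof}

\section{Averaging}\label{S:averaging}

To apply the case of equality to $T_*$ we need to know the direction in which $X$ leaves
zero.

\begin{lemma}\label{L:sign}
We have, $\p^{(\mu)}$-almost surely, $X_h>0$ for all sufficiently small $h>0$. Likewise,
$\p^{(\nu)}$-almost surely, $X_h<0$ for all sufficiently small $h>0$.
\end{lemma}

\begin{proof}
By symmetry it is enough to prove the first claim. Let $N\subset\Omega$ be the event that
$X_h\leq0$ for arbitrarily small $h>0$. It depends only on the path at nonnegative times.

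Fix $\omega\in\Omega$ and a Borel set $A$ with $\mu(A)=1$, $\nu(A)=0$. The measures
$\ell^\mu$ and $\ell^\nu$ are orthogonal, being carried by $\{s\colon\omega_s\in A\}$ and
its complement. We differentiate them, as is also done in~\cite[Section~3]{MR16}. Let $p,q$
be their densities with respect to $\lambda:=|\cdot|+\ell^\mu+\ell^\nu$. The increasing
homeomorphism $t\mapsto t+L^\mu_t+L^\nu_t$ maps $\lambda$ to Lebesgue measure, so
Lebesgue's differentiation theorem gives
\[
\lim_{h\downarrow0}\frac{X_{s+h}-X_s}{\lambda[s,s+h]}=p(s)-q(s)
\qquad\text{for $\lambda$-almost every $s$.}
\]
As $p>0=q$ holds $\ell^\mu$-almost everywhere, \eqref{additive} shows that
$\theta_s\omega\notin N$ for $\ell^\mu$-almost every~$s$.

Under $\p_0$, the inverse local times $S^x_a:=\inf\{t\geq0\colon L^x_t>a\}$, $a>0$, are
almost surely finite stopping times at which the path is at~$x$. By the strong Markov
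property and the substitution $s=S^x_a$,
\[
\p_x(N)=\E_0\int_0^1\1_N(\theta_{S^x_a}\omega)\,da
\leq\E_0\int_0^\infty\1_N(\theta_s\omega)\,\ell^x(ds).
\]
Integration against $\mu(dx)$ yields
$\p^{(\mu)}(N)\leq\E_0\int_0^\infty\1_N(\theta_s\omega)\,\ell^\mu(ds)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Apply Lemma~\ref{L:sign} to $B$, which has law $\p^{(\mu)}$, and to $\theta_{T_*}B$, which
has law~$\p^{(\nu)}$. In view of~\eqref{additive}, almost surely $X=X(B)$ is positive on
$(0,T_*)$, zero at $T_*$, and negative immediately afterwards. Therefore
\begin{equation}\label{passage}
T_*=\inf\{s>0\colon X_s<0\}\qquad\text{$\p_\mu$-almost surely.}
\end{equation}
Since $F$ is bounded, and $\theta_{T_*}B$ and $\theta_TB$ have the same law,
Proposition~\ref{P:pathwise} gives
\begin{equation}\label{truncated}
\E_\mu[T_*\wedge r]
=\E_\mu\big[F(B)-F(\theta_{T_*}B)\big]
=\E_\mu\big[F(B)-F(\theta_TB)\big]
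\leq\E_\mu[T\wedge r]
\end{equation}
for all $r\in(0,\infty)$. The inequality between the outer terms is trivial for $r=0$, and
extends to $r=\infty$ by monotone convergence.

A concave $\psi\colon[0,\infty)\to[0,\infty)$ has a nonnegative, nonincreasing right
derivative $\psi'$ on $(0,\infty)$. With $r(y):=|\{s>0\colon\psi'(s)>y\}|\in[0,\infty]$ we
thus have, for all $t>0$,
\begin{equation}\label{mixture}
\psi(t)=\psi(0+)+\int_0^t\psi'(s)\,ds=\psi(0+)+\int_0^\infty\big(t\wedge r(y)\big)\,dy.
\end{equation}
Both $T$ and $T_*$ are almost surely positive, because the law of $B_0$ is orthogonal to
that of $B_T$ and~$B_{T_*}$. We may therefore substitute them into~\eqref{mixture}, and the
result follows from Tonelli's theorem and~\eqref{truncated}.
\end{proof}

We finish with the uniqueness statement announced in Remark~1(b).

\begin{corollary}\label{C:unique}
In the setting of Theorem~\ref{T:main}, suppose that $\psi$ is strictly concave and
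$\E_\mu\psi(T)=\E_\mu\psi(T_*)<\infty$. Then $T=T_*$ almost surely.
\end{corollary}

\begin{proof}
By~\eqref{truncated} and~\eqref{mixture} we have
$\E_\mu[T\wedge r(y)]=\E_\mu[T_*\wedge r(y)]$ for almost every $y>0$. If $0<a<b$, then
$r(y)\in[a,b]$ for all $y$ in the nonempty interval $(\psi'(b),\psi'(a))$. Hence
\eqref{truncated} is an equality for all $r$ in a countable dense subset $D$
of~$(0,\infty)$.

For $r\in D$, Proposition~\ref{P:pathwise} now forces $F(B)-F(\theta_TB)=T\wedge r$ almost
surely. On the event $\{r<T\}$ this implies $F(B)=r$, so that the closed set~\eqref{set} is
all of $[0,r]$. Taking $u=r$ there shows that $X\geq0$ on $[0,r]$, and hence $r\leq T_*$
by~\eqref{passage}. As $D$ is countable and dense, $T\leq T_*$ almost surely. Finally,
$\psi$ is strictly increasing, and $\psi(T)$ and $\psi(T_*)$ have the same finite mean, so
$T=T_*$ almost surely.
\end{proof}

\begin{thebibliography}{99}

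\bibitem{BCH17}
M.~Beiglb\"ock, A.~M.~G. Cox, and M.~Huesmann.
\newblock Optimal transport and Skorokhod embedding.
\newblock {\em Invent. Math.}, 208:327--400, 2017.

\bibitem{BL92}
J.~Bertoin and Y.~Le~Jan.
\newblock Representation of measures by balayage from a regular recurrent point.
\newblock {\em Ann. Probab.}, 20:538--548, 1992.

\bibitem{CP15}
A.~M.~G. Cox and G.~Peskir.
\newblock Embedding laws in diffusions by functions of time.
\newblock {\em Ann. Probab.}, 43:2481--2510, 2015.

\bibitem{HL01}
A.~E. Holroyd and T.~M. Liggett.
\newblock How to find an extra head: optimal random shifts of Bernoulli and Poisson random fields.
\newblock {\em Ann. Probab.}, 29:1405--1425, 2001.

\bibitem{H15}
M.~Huesmann.
\newblock Transport estimates for random measures in dimension one.
\newblock arXiv:1510.03601, 2015.

\bibitem{J19}
N.~Juillet.
\newblock On a solution to the Monge transport problem on the real line arising from the strictly concave case.
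\newblock arXiv:1907.00681, 2019.

\bibitem{K26}
Y.~Kanoria.
\newblock The generalized excursion coupling as the limit of concave optimal transport.
\newblock arXiv:2609.13587, 2026.

\bibitem{LMT14}
G.~Last, P.~M\"orters, and H.~Thorisson.
\newblock Unbiased shifts of Brownian motion.
\newblock {\em Ann. Probab.}, 42:431--463, 2014.

\bibitem{L02}
T.~M. Liggett.
\newblock Tagged particle distributions or how to choose a head at random.
\newblock In {\em In and out of equilibrium}, volume~51 of {\em Progr. Probab.}, pages 133--162.
Birkh\"auser, Boston, 2002.

\bibitem{MP10}
P.~M\"orters and Y.~Peres.
\newblock {\em Brownian motion}.
\newblock Cambridge University Press, Cambridge, 2010.

\bibitem{MR15}
P.~M\"orters and I.~Redl.
\newblock Skorokhod embeddings for two-sided Markov chains.
\newblock {\em Probab. Theory Related Fields}, 165:483--508, 2016.

\bibitem{MR16}
P.~M\"orters and I.~Redl.
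\newblock Optimal embeddings by unbiased shifts of Brownian motion.
\newblock arXiv:1605.07529, 2016.

\bibitem{NW20}
M.~Nutz and R.~Wang.
\newblock The directional optimal transport.
\newblock arXiv:2002.08717, 2020.

\bibitem{SS11}
G.~Samorodnitsky and Y.~Shen.
\newblock Is the location of the supremum of a stationary process nearly uniformly distributed?
\newblock arXiv:1110.1599, 2011.

\bibitem{V77}
O.~A. Vasicek.
\newblock An inequality for the variance of waiting time under a general queuing discipline.
\newblock {\em Oper. Res.}, 25:879--884, 1977.

\end{thebibliography}

\end{document}
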